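\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\textsc{Opt}}
\newcommand{\local}{\textsc{Local}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sh}{\operatorname{sh}}

\title{Local Search under Bounded Piercing: An Elementary Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banik, Raman, and Ray proved that local search is a PTAS for \emph{Set Cover}
and \emph{Discrete Independent Set} when each input region is pierced by at
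most $r$ others. Their analysis rests on the planar support theorem for
non-piercing regions, the odd-crossing bisection theorem, and a recursive
division of minimum locality graphs.

We give a short proof that needs none of these. It takes only two things from
the literature: the basic parity facts for curves and drawings of $K_5$, and
the $\epsilon$-net theorem. A greedy choice of short paths gives a separator
for the regions, and repeated separation shrinks a large improving exchange to
a small one. The dependence of the exchange radius on $r$ drops from quartic to
linear, up to logarithmic factors. The same argument gives a PTAS for
\emph{Hitting Set}, which was left open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a finite set of points and $\Gamma$ a family of $n$ regions in the
plane. In \emph{Set Cover} we want to cover $P$ with as few regions of $\Gamma$
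as possible. In \emph{Discrete Independent Set} we want as many regions as
possible, no two of which share a point of $P$. Both problems are APX-hard
already for axis-parallel rectangles~\cite{CG}. On the other hand, local search
is a PTAS for both when the regions are \emph{non-piercing}, that is, when
removing one region from another never disconnects it~\cite{BGRR,RR}.

\smallskip\noindent
\emph{Bounded piercing.}
Banik, Raman, and Ray~\cite{BRR} extended the positive result to families in
which each region is pierced by at most $r$ others. They showed that exchanges
of $O(((r+1)/\epsilon)^4\log^3(2+(r+1)/\epsilon))$ regions suffice. We reprove
their theorem under the same hypotheses, with a smaller radius.

\begin{theorem*}[Informal]
Suppose that no region is pierced by more than $r$ others, and let
$\epsilon\in(0,1]$. Local search with exchanges of size
$t=O((r+1)\epsilon^{-4}\log^3(2+(r+1)/\epsilon))$ approximates Set Cover within
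$1+\epsilon$ and Discrete Independent Set within $1-\epsilon$, in time
$|P|n^{O(t)}$.
\end{theorem*}

\smallskip\noindent
\emph{Technical contribution.}
The proof in~\cite{BRR} constructs a sparse \emph{locality graph} between two
solutions and draws it. Sparsity comes from the planar support
theorem~\cite{RR} and random thinning. The odd crossings of the drawing are
counted after truncating degrees, and the bisection theorem of Pach and
T\'oth~\cite{PT} turns the count into a separator. The separators are then
assembled into a division with overlapping parts, whose total overlap is
controlled by a potential function.

Our proof makes two changes. First, it never constructs a sparse graph. We join
\emph{all} pairs of regions that share a point of small depth, and greedily
route short paths between pairs of regions, subject to a cap on the load of
each region. Few regions reach the cap. If many of the others were close to one
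another, then five of them, chosen at random, would give a drawing of $K_5$ in
which independent edges cross evenly. So ball growing yields a separator. This
replaces the support theorem, the density bounds, the crossing count, and the
bisection theorem.

Second, no division is needed. Replacing one whole solution by the other is
already an improving exchange, although a large one. A separator splits it into
two smaller exchanges, one of which is almost as profitable per region. We keep
that one and repeat. This one argument serves both problems.

\subsection{Related Work}
\label{sec:related}

The analysis of geometric local search by separators is due to Chan and
Har-Peled~\cite{CH} and Mustafa and Ray~\cite{MR}. It normally uses
Frederickson's division~\cite{Fre}. Our descent follows one branch of such a
recursion, and sums its losses geometrically as Lipton and Tarjan do~\cite{LT}.

We retain three ideas from~\cite{BRR}: closing up two arcs to show that they
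cross evenly, covering the deep points by an $\epsilon$-net after bounding the
VC-dimension through a colouring, and choosing a fresh separator at each level.
Earlier parity arguments of this kind appear in~\cite{PR,BPR}.

Obtaining separators by routing a complete graph with low congestion is a known
method. See Leighton and Rao~\cite{LR}, Kolman and Matou\v{s}ek~\cite{KM},
Biswal, Lee, and Rao~\cite{BLR}, and, for string graphs and their
generalizations, \cite{Mat,KL,DRSW}. Those works use flow--cut duality.
Lemma~\ref{lem:routing} is a quantitatively weaker, elementary version of the
method. It combines greedy routing along short paths, familiar from
disjoint-path algorithms~\cite{KR}, with Awerbuch's ball growing~\cite{Awe}.

For Hitting Set, local search was known to be a PTAS for non-piercing
regions~\cite{MR,RR} and for certain restricted families of
segments~\cite{RSY}. The case of bounded piercing is posed as a question
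in~\cite{BRR}. That paper also treats shallow traces and weighted problems,
which we do not revisit.

\section{Preliminaries}
\label{sec:prelims}

As in~\cite{BRR}, a \emph{region} is a closed Jordan domain, and the points of
$P$ avoid all region boundaries. Of a region we use only that it is closed and
has connected interior. Logarithms are natural, and all implied constants are
absolute.

\begin{definition}[Piercing]
A region $\beta$ \emph{pierces} $\alpha$ when $\alpha\setminus\beta$ is
disconnected; the empty set counts as connected. A family is
\emph{$r$-piercing} when each member is pierced by at most $r$ others.
\end{definition}

For $U\subseteq\Gamma$ and $p\in P$, the \emph{trace} $\Tr_U(p)$ consists of
the regions of $U$ that contain $p$. We say that $U$ \emph{covers} $p$ if this
trace is nonempty. A \emph{balanced partition} of an $s$-element set is a
partition $(X,U_1,U_2)$, with empty parts allowed, such that
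$|U_1|,|U_2|\le2s/3$.

We quote two classical facts. Polygonal curves may cross themselves. They are
in \emph{general position} if no three of their vertices are collinear and no
three of their segments share an interior point.

\begin{fact}[Parity~\cite{vK,Han}; see {\cite[\S\S1.3--1.4]{Sko}}]
\label{fact:parity}
For polygonal curves in general position in the plane:
\begin{enumerate}[(i)]
\item two closed curves cross an even number of times;
\item if five points are joined pairwise by ten curves, then some two curves
      with four distinct ends cross an odd number of times.
\end{enumerate}
\end{fact}

A set system \emph{shatters} $W$ if every subset of $W$ is the intersection of
$W$ with one of its sets. Its \emph{VC-dimension} is the largest size of a
shattered set.

\begin{fact}[$\epsilon$-nets~\cite{HW}]
\label{fact:net}
Let $d,k\ge1$. In a set system of VC-dimension at most $d$ on $s\ge2$ elements,
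some $O(ds\log s/k)$ elements meet every set of size greater than $k$.
\end{fact}

\section{Main Results}
\label{sec:results}

From now on $\Gamma$ is $r$-piercing and $\epsilon\in(0,1]$. The
\emph{exchange radius} $t$ is any integer with
\begin{equation}
\label{eq:t}
t\ge C(r+1)\,\epsilon^{-4}\log^3\bigl(2+(r+1)/\epsilon\bigr),
\end{equation}
where $C$ is a sufficiently large absolute constant. In particular, the radius
used in~\cite{BRR} is allowed. Section~\ref{sec:alg} recalls the algorithm.

\begin{theorem}[Discrete Independent Set]
\label{thm:dis}
In time $|P|n^{O(t)}$, $t$-local search finds a discrete independent set of at
least $1-\epsilon$ times the maximum size.
\end{theorem}

\begin{theorem}[Set Cover]
\label{thm:sc}
If $\Gamma$ covers $P$, then in time $|P|n^{O(t)}$, $t$-local search finds a
cover of at most $1+\epsilon$ times the minimum size.
\end{theorem}

In \emph{Hitting Set}, every region contains a point of $P$, and we want a
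smallest subset of $P$ that meets every region. The next result is a
by-product, and the first two do not depend on it.

\begin{theorem}[Hitting Set]
\label{thm:hs}
If $t$ satisfies~\eqref{eq:t} with $(r+1)^2$ in place of $r+1$, then in time
$n|P|^{O(t)}$, $t$-local search finds a hitting set of at most $1+\epsilon$
times the minimum size.
\end{theorem}

\section{Separators and Exchanges}
\label{sec:separators}

\subsection{Chains and bounded VC-dimension}

A \emph{chain} from $p_0$ to $p_m$ is a sequence
$p_0,\alpha_1,p_1,\ldots,\alpha_m,p_m$, where $m\ge1$, $p_i\in P$,
$\alpha_i\in\Gamma$, and $\alpha_i$ contains $p_{i-1}$ and $p_i$. Repetitions
are allowed. Two chains \emph{clash} if a region of one contains a point of the
other or pierces a region of the other. All the topology in this paper is in
the following lemma.

\begin{lemma}[Five points]
\label{lem:five}
Let $a_1,\ldots,a_5\in P$, not necessarily distinct, and for each pair
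$\{i,j\}$ choose a chain between $a_i$ and $a_j$. Then two chains chosen for
disjoint pairs clash.
\end{lemma}

\begin{proof}
Draw each step $p,\alpha,q$ of each chain as a polygonal curve from $p$ to $q$
in the interior of $\alpha$, and call this curve a \emph{link}. The links form
a drawing of $K_5$. Perturb the drawing into general position. If the
perturbation is small, every link stays in its region, and its ends lie in the
same regions as before, because $P$ avoids the boundaries.

By Fact~\ref{fact:parity}(ii), the curves of two disjoint pairs cross an odd
number of times. Hence so do some link $\sigma\subseteq\alpha$ of the first
chain and some link $\sigma'\subseteq\alpha'$ of the second. Suppose that these
chains do not clash. Then $\alpha\setminus\alpha'$ is connected and contains
both ends of $\sigma$, and $\alpha'\setminus\alpha$ is connected and contains
both ends of $\sigma'$.

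Let $D$ be the open set of points strictly closer to $\alpha$ than to
$\alpha'$. It contains $\alpha\setminus\alpha'$, so the ends of $\sigma$ lie in
one component of $D$, and we can close $\sigma$ by a polygonal curve
$\tau\subseteq D$. Symmetrically, close $\sigma'$ by a curve $\tau'$ in the set
$D'$ of points strictly closer to $\alpha'$, keeping general position. Since
$D\cap D'$, $D\cap\alpha'$, and $D'\cap\alpha$ are empty, the closed curves
$\sigma\cup\tau$ and $\sigma'\cup\tau'$ cross only where $\sigma$ and $\sigma'$
do. This contradicts Fact~\ref{fact:parity}(i).
\end{proof}

\begin{lemma}[VC-dimension]
\label{lem:vc}
For every $U\subseteq\Gamma$, the traces $\Tr_U(p)$, $p\in P$, form a set
system of VC-dimension at most $8r+4$.
\end{lemma}

\begin{proof}
Join two regions if either pierces the other. Any $m$ regions span at most $rm$
edges, so this graph is $2r$-degenerate and hence $(2r+1)$-colourable. A
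shattered family of more than $8r+4$ regions therefore includes five regions
$\alpha_1,\ldots,\alpha_5$, none of which pierces another. Choose points $a_i$
and $p_{ij}$ of $P$ whose traces on these five are $\{\alpha_i\}$ and
$\{\alpha_i,\alpha_j\}$. The chains $a_i,\alpha_i,p_{ij},\alpha_j,a_j$
contradict Lemma~\ref{lem:five}.
\end{proof}

\subsection{A separator from short paths}

The next lemma is about abstract graphs. When we apply it, the shadow of a path
will consist of the regions that could cause a clash with it.

\begin{lemma}[Greedy routing]
\label{lem:routing}
Let $G$ be a graph on $s\ge2$ vertices, and let $\ell$ and $M$ be positive
integers. Call a path \emph{short} if it has at least $2$ and fewer than
$2\ell$ vertices. Suppose that every short path $Q$ is assigned a \emph{shadow}
$\sh(Q)$ of at most $M$ vertices, and that:
\begin{itemize}
\item[$(*)$] whenever five vertices are joined pairwise by ten short paths,
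      some two of them, $Q$ and $Q'$, have four distinct ends and $Q'$ meets
      $\sh(Q)$.
\end{itemize}
Then $V(G)$ has a balanced partition $(X,U_1,U_2)$ with no edge between $U_1$
and $U_2$ and with $|X|=O(M\ell+s\log s/\ell)$.
\end{lemma}

\begin{proof}
We may assume that $s\ge150$, $M\le s$, and $\ell\ge\log s$, since otherwise
$X=V(G)$ will do. Put $c=\lfloor s^2/(150M)\rfloor$. Then $c\ge1$, and so
$c\ge s^2/(300M)$.

\smallskip\noindent
\emph{Routing.}
Take an inclusion-maximal collection $\mathcal Q$ of short paths in which no
two paths have the same pair of ends and no vertex lies on more than $c$ paths.
Let $Y$ be the set of vertices lying on exactly $c$ paths. Counting incidences
gives $c|Y|\le2\ell\binom s2$, so $|Y|\le300M\ell$.

\smallskip\noindent
\emph{Ball growing.}
Pick a vertex of $G-Y$, and let $B_i$ be the ball of radius $i$ around it in
that graph. As $|B_0|=1$ and $|B_\ell|\le s$, some $i<\ell$ satisfies
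\[
|B_{i+1}|\le s^{1/\ell}|B_i|\le(1+2\log s/\ell)\,|B_i|.
\]
Declare $B_i$ a \emph{cluster}, put $B_{i+1}\setminus B_i$ into a set $Y'$, and
delete $B_{i+1}$. Repeat in the remaining graph until it is empty. Then
$|Y'|\le2s\log s/\ell$, and no edge joins two different clusters. Any two
vertices of one cluster are joined by a short path avoiding $Y$. By maximality,
they are therefore the ends of a path in $\mathcal Q$.

\smallskip\noindent
\emph{No cluster is large.}
Suppose that a cluster has $w>2s/3$ vertices. Choose five distinct vertices
$v_1,\ldots,v_5$ from it uniformly at random, and let $Q_{ij}\in\mathcal Q$
join $v_i$ and $v_j$. Given $v_1$ and $v_2$, at most $Mc$ paths of $\mathcal Q$
meet $\sh(Q_{12})$, while $Q_{34}$ is uniform among $\binom{w-2}2>s^2/5$ paths.
Thus
\[
\Pr[Q_{34}\text{ meets }\sh(Q_{12})]<\frac{5Mc}{s^2}\le\frac1{30}.
\]
The same holds for each of the $30$ ordered pairs of disjoint edges of $K_5$.
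So for some choice none of these events occurs, contrary to $(*)$.

\smallskip
Finally, let $X=Y\cup Y'$. Add clusters to $U_1$, largest first, until
$|U_1|\ge s/3$ or none is left, and put the rest in $U_2$. Since no cluster
exceeds $2s/3$, neither does $U_1$ or $U_2$.
\end{proof}

\subsection{Separating a family of regions}

\begin{theorem}[Separator]
\label{thm:separator}
Every $U\subseteq\Gamma$ with $|U|=s\ge2$ has a balanced partition
$(X,U_1,U_2)$ such that every point of $P$ covered by both $U_1$ and $U_2$ is
also covered by $X$, and
\[
|X|\le C_0(r+1)^{1/4}(s\log s)^{3/4}
\]
for an absolute constant $C_0$.
\end{theorem}

\begin{proof}
If $s\log s<r+1$, take $X=U$. Otherwise put
$\ell=\lceil(s\log s/(r+1))^{1/4}\rceil$ and $k=(r+1)\ell$. Call $p\in P$
\emph{shallow} if $|\Tr_U(p)|\le k$. By Lemma~\ref{lem:vc} and
Fact~\ref{fact:net}, some $Z\subseteq U$ of size $O(s\log s/\ell)$ covers all
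points that are not shallow.

Let $G$ be the graph on $U$ in which two regions are adjacent if they share a
shallow point. Fix such a point for each edge, and fix a shallow point
$a_\alpha\in\alpha$ for each non-isolated vertex $\alpha$. A short path
$Q=\alpha_1\cdots\alpha_m$ then determines a chain
\[
a_{\alpha_1},\alpha_1,p_1,\alpha_2,\ldots,p_{m-1},\alpha_m,a_{\alpha_m},
\]
where $p_i$ is the point of the edge $\alpha_i\alpha_{i+1}$. Let $\sh(Q)$
consist of the regions of $U$ that contain a point of this chain or pierce one
of its regions. The chain has at most $2\ell$ points, all shallow, and fewer
than $2\ell$ regions. Hence
\[
|\sh(Q)|\le2\ell(k+r)\le M:=4(r+1)\ell^2.
\]
If the chains of two paths clash, then one path meets the shadow of the other.
So Lemma~\ref{lem:five} gives $(*)$.

Take the partition provided by Lemma~\ref{lem:routing} and move $Z$ into $X$.
A point covered by both $U_1$ and $U_2$ cannot be shallow, since $G$ has no
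edge between them, so it is covered by $Z\subseteq X$. Moreover,
$|X|=O((r+1)\ell^3+s\log s/\ell)$, which is the stated bound.
\end{proof}

\subsection{Descent to a small exchange}

Write the bound of Theorem~\ref{thm:separator} as $|X|\le\phi(s)s$, where
$\phi(s)=C_0(r+1)^{1/4}s^{-1/4}\log^{3/4}s$. Note that $s^{1/8}\phi(s)$
decreases for $s\ge\mathrm e^6$. The right-hand side $t_0$ of~\eqref{eq:t}
satisfies $\log t_0\le(7+\log C)\log(2+(r+1)/\epsilon)$, so
$\phi(t_0)^4\le C_0^4\epsilon^4(7+\log C)^3/C$. For large $C$ we thus have
$t\ge\mathrm e^6$ and $\phi(t)\le\epsilon/120$. Consequently, if
$s_0,\ldots,s_j$ all exceed $t$ and $s_{i+1}\le3s_i/4$ for each $i<j$, then
\begin{equation}
\label{eq:sum}
\sum_{i=0}^j2\phi(s_i)\le2\phi(t)\sum_{i\ge0}(3/4)^{i/8}
\le60\,\phi(t)\le\epsilon/2.
\end{equation}

\begin{theorem}[Small exchange]
\label{thm:exchange}
Let $A$ and $B$ be disjoint subfamilies of $\Gamma$, each covering a set
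$P'\subseteq P$. If $|A|>(1+\epsilon)|B|$, then there are $A'\subseteq A$ and
$B'\subseteq B$ with $|B'|<|A'|\le t$ such that $(A\setminus A')\cup B'$ covers
$P'$.
\end{theorem}

\begin{proof}
An \emph{exchange} is a pair $(A',B')$ with $A'\subseteq A$ and $B'\subseteq B$
such that $(A\setminus A')\cup B'$ covers $P'$. Its \emph{size} is $|A'|+|B'|$
and its \emph{gain} is $|A'|-|B'|$. It is \emph{$\rho$-good} if its gain is
strictly greater than $\rho|A'|$. By hypothesis, $(A,B)$ is an
$(\epsilon/2)$-good exchange.

Suppose that $(A',B')$ is $\rho$-good, has size $s>t$, and $\rho\ge2\phi(s)$.
We claim that there is a $(\rho-2\phi(s))$-good exchange of size at most
$3s/4$. Apply Theorem~\ref{thm:separator} to $U=A'\cup B'$ and put
\[
A_i=A'\cap U_i,\qquad B_i=B'\cap(U_i\cup X)\qquad(i=1,2).
\]
To see that $(A_i,B_i)$ is an exchange, let $p\in P'$ be a point not covered by
$A\setminus A_i$. Then $p$ is covered by $A_i\subseteq U_i$. It is also covered
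by $B'$, because $(A',B')$ is an exchange. If $B_i$ did not cover $p$, then
$U_{3-i}$ would, and hence so would $X$. This is impossible, as
$X\subseteq(A\setminus A_i)\cup B_i$.

Both new exchanges have size at most $2s/3+|X|\le3s/4$. A region of $A'\cap X$
appears in neither of them, and a region of $B'\cap X$ appears in both. Also
$|X|\le\phi(s)s\le2\phi(s)|A'|$, since $|B'|<|A'|$. Their gains therefore add
up to
\[
|A'|-|B'|-|X|>(\rho-2\phi(s))\,|A'|\ge(\rho-2\phi(s))\,(|A_1|+|A_2|).
\]
So one of them is $(\rho-2\phi(s))$-good, as claimed.

Start from $(A,B)$ with $\rho=\epsilon/2$, and apply the claim while the size
exceeds $t$. By~\eqref{eq:sum}, the condition $\rho\ge2\phi(s)$ holds at every
step. We end with an exchange of size at most $t$ and positive gain.
\end{proof}

\section{PTAS for Discrete Independent Set and Set Cover}
\label{sec:alg}

\paragraph*{$t$-Local Search.}
Begin with any feasible solution. While deleting at most $t$ of its members and
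inserting at most $t$ others can give a strictly better feasible solution, do
so. There are at most $n$ improvements, and each search tests $n^{O(t)}$
candidates, so the total time is $|P|n^{O(t)}$. Below, $\local$ is the output
and $\opt$ is an optimal solution.

\begin{proof}[Proof of Theorem~\ref{thm:dis}]
Let $A=\opt\setminus\local$ and $B=\local\setminus\opt$, and let $P'$ be the
set of points covered by both $A$ and $B$. Suppose that $|A|>(1+\epsilon)|B|$,
and take $A'$ and $B'$ from Theorem~\ref{thm:exchange}.

We show that $(\local\setminus B')\cup A'$ is independent. If not, some
$p\in P$ lies in regions $\alpha\in A'$ and $\beta\in\local\setminus B'$. Since
$\opt$ is independent, $\beta\notin\opt$, so $\beta\in B$ and $p\in P'$. But
$\alpha$ and $\beta$ are the only regions of $A\cup B$ containing $p$, and
neither belongs to $(A\setminus A')\cup B'$, which covers $P'$. This is a
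contradiction.

Thus $\local$ admits a local improvement, which is impossible. Hence
$|A|\le(1+\epsilon)|B|$, and so
$|\local|\ge|\opt|/(1+\epsilon)\ge(1-\epsilon)|\opt|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Now let $A=\local\setminus\opt$ and $B=\opt\setminus\local$, and let $P'$ be
the set of points not covered by $\local\cap\opt$. Both $A$ and $B$ cover $P'$.
If $|A|>(1+\epsilon)|B|$, then Theorem~\ref{thm:exchange} gives the smaller
cover $(\local\setminus A')\cup B'$, a local improvement. Hence
$|A|\le(1+\epsilon)|B|$, and so $|\local|\le(1+\epsilon)|\opt|$.
\end{proof}

\section{Hitting Set}
\label{sec:hitting}

\begin{proof}[Proof of Theorem~\ref{thm:hs}]
The proofs of Theorems~\ref{thm:exchange} and~\ref{thm:sc} use the geometry
only through Theorem~\ref{thm:separator}. It therefore suffices to prove that
theorem with points and regions interchanged and with $(r+1)^2$ in place of
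$r+1$. That is, for $U\subseteq P$ with $|U|=s\ge2$, we need a balanced
partition with $|X|=O((r+1)^{1/2}(s\log s)^{3/4})$ such that every region
meeting both $U_1$ and $U_2$ meets $X$.

First, the sets $\alpha\cap U$, $\alpha\in\Gamma$, have VC-dimension $O(r+1)$.
Indeed, let $W$ be shattered, with $|W|=w\ge5$. For each pair $\{p,q\}$ in $W$,
fix a chain $p,\alpha,q$ with $\alpha\cap W=\{p,q\}$. The chains of disjoint
pairs can clash only by piercing. Among five random points of $W$, such a clash
occurs with probability at most $30r/\binom{w-2}2$. By Lemma~\ref{lem:five} it
always occurs, so $\binom{w-2}2\le30r$.

If $s\log s<(r+1)^2$, take $X=U$. Otherwise put
$\ell=\lceil(s\log s/(r+1)^2)^{1/4}\rceil$ and $k=(r+1)\ell$. Call a region
\emph{light} if it contains at most $k$ points of $U$. By Fact~\ref{fact:net},
some $Z\subseteq U$ of size $O(s\log s/\ell)$ meets all other regions.

Join two points of $U$ if they lie in a common light region, and fix such a
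region for each edge. Every short path $Q$ then becomes a chain. Let $\sh(Q)$
be the set of points of $U$ lying in a light region that belongs to this chain
or pierces one of its regions. Then $|\sh(Q)|\le2\ell(r+1)k=2(r+1)^2\ell^2$.
Every region of such a chain is light and contains a vertex of its path. So if
two chains clash, one path meets the shadow of the other, and
Lemma~\ref{lem:five} gives $(*)$. Apply Lemma~\ref{lem:routing} and move $Z$
into $X$. A region meeting both $U_1$ and $U_2$ is not light, so it meets $X$,
and $|X|=O((r+1)^2\ell^3+s\log s/\ell)$ as required.
\end{proof}

\section{Conclusion}

The local-search guarantees for bounded piercing follow from one topological
obstruction, Lemma~\ref{lem:five}, which gives both the VC-dimension bound and
the separator. For $r=0$, planar supports yield the better radius
$O(\epsilon^{-2})$~\cite{RR}. Our argument does not recover this, and we do not
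know whether that radius suffices for every fixed $r$.

\paragraph{Use of generative AI.}
This paper, including its proofs, was written by Claude, an AI model.

\end{document}
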